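\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1.}}{\hfill\rule{.5em}{1em}\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Vacuum static spaces with radially harmonic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify $n$-dimensional vacuum static spaces $(M,g,f)$, complete or not, whose Cotton tensor satisfies only $C(\nabla f,\cdot,\cdot)=0$. Besides the spaces with harmonic curvature found by Kim and by Li there is exactly one further type, built from a pair of minimal foliations, and the Ricci tensor still has at most three eigenvalues. A complete space of the new type has negative scalar curvature, and such spaces exist for every $n\geq4$. For $V$-static metrics with nonzero constant, the same hypothesis forces harmonic curvature, even locally. Closed examples in all dimensions $n\geq 5$ show that the hypothesis cannot be weakened to $C(\cdot,\cdot,\nabla f)=0$.
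\end{abstract}

\section{Introduction}

Let $(M,g)$ be a connected Riemannian manifold of dimension $n\geq3$, with Ricci tensor $r$ and scalar curvature $R$. We consider non-constant smooth solutions $f$ of
\begin{equation}\label{main}
\nabla df=f\Big(r-\frac{R}{n-1}g\Big)+\kappa g,
\end{equation}
where $\kappa$ is a constant. When $\kappa=0$, the triple $(M,g,f)$ is called a vacuum static space. In that case $g-f^2dt^2$ is an Einstein metric wherever $f\neq0$, and $f$ lies in the kernel of the adjoint of the linearized scalar curvature \cite{FM,Co}. The case $\kappa\ne0$ contains the Miao--Tam critical metrics and the critical point equation of the total scalar curvature; see \cite{CEM,KS}. Solutions of (\ref{main}) with arbitrary $\kappa$ are called $V$-static.

Equation (\ref{main}) forces $R$ to be constant, so the Cotton tensor is
$$C(X,Y,Z)=(\nabla_Xr)(Y,Z)-(\nabla_Yr)(X,Z),$$
and $g$ has harmonic curvature exactly when $C=0$.

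\smallskip
Kobayashi \cite{Ko} and Lafontaine \cite{La} classified the locally conformally flat vacuum static spaces, and Qing and Yuan \cite{QY} treated the Bach-flat ones with compact level sets. Under the assumption $C=0$, Kim and Shin \cite{KS} solved (\ref{main}) in dimension four. Vacuum static spaces with $C=0$ were then classified in higher dimensions by Li \cite{Li} and by Kim \cite{Ki}. (A preprint on critical spaces with $C=0$, which we have not seen, is cited in \cite{Li}.) Hwang and Yun \cite{HY} derived $C=0$ from conditions on the complete divergences of the Bach and Weyl tensors when the level sets of $f$ are compact. Ye \cite{Ye} studied the condition $C(\xi,\cdot,\cdot)=0$ for a closed conformal vector field $\xi$, where a local warped product structure is available from the start.

\medskip
In this paper we keep only the part of the condition $C=0$ in the direction of $\nabla f$. We say that $(M,g,f)$ has {\it radially harmonic curvature} if
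\begin{equation}\label{rad}
C(\nabla f,\cdot,\cdot)=0 .
\end{equation}
This imposes on the order of $n^2$ equations rather than $n^3$.

The classification requires one definition. Let $(\Sigma,g_1+g_2)$ be a Riemannian manifold with an orthogonal splitting $T\Sigma=D_1\oplus D_2$ into nonzero integrable distributions with minimal leaves, $g_a$ being the metric on $D_a$. We call it an {\it Einstein net} with constants $(k_1,k_2)$ if $\lambda g_1+g_2$ has Ricci tensor $k_1g_1+k_2g_2$ for every constant $\lambda>0$. Lemma \ref{net} expresses this as a system of Einstein and harmonic map equations on the leaves. The net is {\it trivial} if the splitting is locally a Riemannian product, necessarily of two Einstein manifolds.

\begin{theorem}\label{local}
Let $(M^n,g,f)$, $n\geq3$, be a not necessarily complete solution of {\rm(\ref{main})} with radially harmonic curvature. Then each point of the open dense set $M_0=\{f\neq0,\ df\neq0\}$ has a neighborhood on which $f=f(s)$ and one of the following holds.

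{\rm (i)} $g=ds^2+h(s)^2\tilde g$ with $\tilde g$ Einstein, and $g$ has harmonic curvature.

{\rm (ii)} $\kappa=0$, $g=ds^2+h(s)^2g_1+g_2$ and $f=ch'$. Here $c$ is a constant, $(\Sigma,g_1+g_2)$ is an Einstein net with constants $(k,\Lambda)$, $\Lambda=\frac R{n-1}$, and, with $m=\dim D_1$,
\begin{equation}\label{ode}
2hh''+(m-1)(h')^2+\Lambda h^2=k .
\end{equation}

Conversely, any Einstein net with constants $(k,\Lambda)$ and any positive solution of {\rm(\ref{ode})} with $h''\not\equiv0$ define by {\rm(ii)} a vacuum static space with radially harmonic curvature. Its curvature is harmonic if and only if the net is trivial.
\end{theorem}

For $\kappa=0$, case (i) and the trivial nets give the spaces of \cite[Theorem 1]{Ki}.

\begin{cor}\label{cor}
Under the hypotheses of Theorem \ref{local}, the Ricci tensor has at most three distinct eigenvalues at each point. If $\kappa\neq0$ or $n=3$, then $g$ has harmonic curvature. In particular, a closed manifold with a non-constant solution $\varphi$ of the critical point equation
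$$\nabla d\varphi=(1+\varphi)\Big(r-\frac Rng\Big)-\frac{R\varphi}{n(n-1)}g,\qquad R=\text{\rm const},$$
and with $C(\nabla\varphi,\cdot,\cdot)=0$ is a round sphere.
\end{cor}

\begin{theorem}\label{complete}
Let $(M^n,g,f)$ be a complete vacuum static space with radially harmonic curvature. Then one of the following holds.

{\rm (i)} $g$ has harmonic curvature, so it is one of the spaces of {\rm\cite{Ki,Li}}.

{\rm (ii)} $R<0$, and $(M,g,f)$ is isometrically covered by
$$(\mathbb R\times\Sigma,\ ds^2+h^2g_1+g_2,\ ch'),$$
where $\Sigma$ is a complete nontrivial Einstein net with constants $(k,\frac R{n-1})$ and $h$ is a positive solution of {\rm(\ref{ode})} on $\mathbb R$.

In particular {\rm(i)} holds if $R\geq0$, and so whenever $M$ is closed.
\end{theorem}

The next theorem shows that the hypotheses of the last assertion are needed. The condition in its part (iii) is the other contraction of $C$ with $\nabla f$. It says that $\nabla f$ is a Ricci eigenvector, and it follows from (\ref{rad}).

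\begin{theorem}\label{sharp}
There are vacuum static spaces without harmonic curvature of each of the following kinds.

{\rm (i)} For every $n\geq4$: complete, with $R<0$, with compact level sets of $f$, and satisfying {\rm(\ref{rad})}.

{\rm (ii)} For every $n\geq5$ and every value of $R$: incomplete and satisfying {\rm(\ref{rad})}.

{\rm (iii)} For every $n\geq5$: closed and satisfying $C(\cdot,\cdot,\nabla f)=0$.
\end{theorem}

We do not know whether (iii) holds for $n=4$. The preprint \cite{HY2} asserts that closed vacuum static spaces on which $\nabla f$ is a Ricci eigenvector are Bach-flat, and hence spheres or warped products with Einstein fiber. Part (iii) is incompatible with that assertion, as is already the product $S^2\times S^2$ of \cite{KS}.

\smallskip
From \cite{Ki} we take the idea of expanding the Ricci equation in rational functions of $\int f\,ds$. In \cite{Ki,Li} the Codazzi equations tangent to the level sets control the connection coefficients. These equations are unavailable here, and in general they fail. We show instead that the principal distributions of a level set are minimal. This lets us compute its Ricci eigenvalues by differentiating its scalar curvature, and the resulting formula has coefficients of known sign. The orders and signs of its poles then bound the number of eigenvalues.

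\smallskip
Section 2 contains basic identities, and Section 3 gives the local form of the metric. In Section 4 we compute the Ricci curvature of the level sets, and in Section 5 we analyze the resulting equations. Theorems \ref{local} and \ref{complete} are proved in Section 6, and Theorem \ref{sharp} in Section 7.

\section{Preliminaries}

Put $\Lambda=\frac R{n-1}$, $N=n-1$ and $P=r-\Lambda g$. We identify symmetric tensors with endomorphisms. Then $\tr P=-\Lambda$ and $\Delta f=-\Lambda f+n\kappa$. Our convention is $\Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The first lemma is standard; compare \cite[Section 2]{Co}.

\begin{lemma}\label{basic}
For a solution of {\rm(\ref{main})}, $R$ is constant, $g$ and $f$ are real analytic on $\{f\ne0\}$, and $M_0$ is dense. If $\kappa=0$, then $df\neq0$ on $f^{-1}(0)$.
\end{lemma}

\begin{proof}
If $\kappa=0$, then $f$ satisfies a homogeneous linear second order equation along each geodesic. So $\{f=0,\,df=0\}$ is open and closed, hence empty. If $\kappa\neq0$, then $f$ cannot vanish on an open set. In both cases $\{f\neq0\}$ is dense. The divergence of (\ref{main}) is $f\,dR=0$, so $R$ is constant.

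On $\{f\neq0\}$, the equations $r=\Lambda g+f^{-1}(\nabla df-\kappa g)$ and $\Delta f=-\Lambda f+n\kappa$ form an analytic elliptic system in harmonic coordinates, which gives analyticity. If $f$ were a nonzero constant on an open set, it would be so on a component of $\{f\neq0\}$. That component would be closed, hence all of $M$.
\end{proof}

Differentiating (\ref{main}) gives
\begin{equation}\label{ricid}
\Rm(X,Y)\nabla f=(Xf)PY-(Yf)PX+f\,C(X,Y,\cdot)^\sharp .
\end{equation}
Pairing with $\nabla f$ shows that $C(\cdot,\cdot,\nabla f)=0$ if and only if $P\nabla f$ is proportional to $\nabla f$.

From here to the end of Section 5 we assume (\ref{main}) and (\ref{rad}).

\begin{lemma}\label{radial}
Where $df\neq0$, the field $E=\nabla f/|\nabla f|$ satisfies $PE=\mu E$ for a function $\mu$, and $\nabla_EE=0$. Locally $E=\nabla s$ and $f=f(s)$. On $E^\perp$ put $S=\nabla E$ and $H=\tr S$, and let a prime denote $\nabla_E$. Then, on $E^\perp$,
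\begin{equation}\label{sys}
f'S=fP+\kappa,\qquad S'+S^2=P,\qquad P'=(\mu-P)S .
\end{equation}
Moreover
\begin{equation}\label{trace}
f''+Hf'=-\Lambda f+n\kappa .
\end{equation}
The Ricci tensor $r^s$ and the divergence $\dv^s$ of a level set satisfy
\begin{equation}\label{gauss}
r^s=2P+\Lambda+S(H-S),\qquad \dv^sS=0 .
\end{equation}
\end{lemma}

\begin{proof}
For $Y\perp E$, (\ref{ricid}) and (\ref{rad}) give $\Rm(E,Y)E=PY$. Hence $PY\perp E$, and $E$ is an eigenvector of $P$. By (\ref{main}), $|\nabla f|$ is then locally constant on level sets, which gives $s$ and $\nabla_EE=0$.

The three equations (\ref{sys}) are the tangential part of (\ref{main}), the Riccati equation, and the tangential part of $(\nabla_EP)Y=(\nabla_YP)E$. The trace of (\ref{main}) is (\ref{trace}), and it shows that $H$ depends only on $s$. Now (\ref{gauss}) follows from the contracted Gauss and Codazzi equations.
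\end{proof}

\section{Spaces with radially harmonic curvature}

Fix $x_0\in M_0$ and set $s(x_0)=0$. Let $\Sigma$ be a small connected piece of the level set through $x_0$. The flow of $E$ identifies a neighborhood of $x_0$ with $I\times\Sigma$. Consider the linear equation
\begin{equation}\label{lin}
fy''-f'y'+\kappa y=0 .
\end{equation}
The Wronskian of two independent solutions is a nonzero constant multiple of $f$.

\begin{lemma}\label{form}
There are a smooth orthogonal splitting $T\Sigma=D_1\oplus\dots\oplus D_q$, metrics $g_a$ on $D_a$, and pairwise independent solutions $y_a$ of {\rm(\ref{lin})} such that
$$g=ds^2+\sum_{a=1}^qy_a(s)^2g_a .$$
On $D_a$, the eigenvalues of $S$, $P$ and $r^s$ are respectively
\begin{equation}\label{rho}
\zeta_a=\frac{y_a'}{y_a},\qquad P_a=\frac{y_a''}{y_a}=\frac{f'\zeta_a-\kappa}f,\qquad \rho_a=2P_a+\Lambda+\zeta_a(H-\zeta_a).
\end{equation}
\end{lemma}

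\begin{proof}
In a parallel frame, the differential $J$ of the flow satisfies $J'=SJ$ and $J(0)=1$. By (\ref{sys}) it solves (\ref{lin}). Thus $J=u+vS|_{s=0}$, where $u$ and $v$ are the solutions with initial data $(1,0)$ and $(0,1)$.

The determinant $\det J=\exp\int_0^sH$ does not depend on the point of $\Sigma$, and $v/u$ is non-constant. So the characteristic polynomial of $S|_{s=0}$ is constant on $\Sigma$. Let $\alpha_a$ be its distinct roots, let $D_a$ be the eigenspaces, and put $y_a=u+\alpha_av$.
\end{proof}

We write $d_a=\dim D_a$, and $\pi_a$ for the projection onto $D_a$. The $D_a$ are not yet known to be integrable.

\begin{lemma}\label{minimal}
For any nonzero constants $y_1,\dots,y_q$, each $D_b$ has zero mean curvature in the metric $\sum y_a^2g_a$ on $\Sigma$, and $\dv\pi_b=0$.
\end{lemma}

\begin{proof}
Let $X$ be a section of $D_a$, let $b\neq a$, and let $e_i$ be an orthonormal frame of $D_b$. Then
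$$\theta_b(X):=(\dv\pi_b)(X)=\sum_i\langle\nabla_{e_i}e_i,X\rangle=\sum_i\langle[X,e_i],e_i\rangle .$$
The last expression does not depend on the scaling constants. Since $\sum_b\pi_b=1$, we have $(\dv\pi_a)(X)=-\sum_{b\ne a}\theta_b(X)$. So (\ref{gauss}) gives
$$\sum_{b\neq a}(\zeta_b-\zeta_a)\,\theta_b(X)=0\quad\text{for all } s.$$
Now $\zeta_b-\zeta_a$ is a nonzero constant multiple of $f/(y_ay_b)$, and the functions $u/y_b=(1+\alpha_bv/u)^{-1}$ are linearly independent. Hence every $\theta_b(X)$ vanishes.
\end{proof}

\section{Computation of the Ricci curvature of the level sets}

Let $e_i$ be an orthonormal frame for $\sum g_a$ adapted to the splitting, and write $[e_i,e_j]=\sum_k c_{ij}^ke_k$. For $c\notin\{a,b\}$, with $a=b$ allowed, set
$$\gamma_{ab}^c=\frac14\sum_{e_i\in D_a,\ e_j\in D_b,\ e_k\in D_c}(c_{ij}^k)^2\ \geq\ 0 .$$
Thus $D_a$ is integrable if and only if $\gamma_{aa}^c=0$ for all $c\neq a$. Put $\Theta_a=y_a^2\rho_a$.

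\begin{lemma}\label{theta}
There are functions $\beta_a$ on $\Sigma$ such that
\begin{equation}\label{th}
d_a\Theta_a=\beta_a+\sum_{b,c\neq a}\gamma_{bc}^a\frac{y_a^4}{y_b^2y_c^2}-2\sum_{c\neq a}\sum_{b\neq c}\gamma_{ab}^c\frac{y_c^2}{y_b^2}.
\end{equation}
\end{lemma}

\begin{proof}
Sum the identity $r(X,X)=\dv\nabla_XX-X(\dv X)-\tr(\nabla X\circ\nabla X)$ over an orthonormal frame and use the Koszul formula. The scalar curvature is then
$$-\sum_i\big\{2e_i(\dv e_i)+(\dv e_i)^2\big\}-\frac12\sum_{i,j,k}c_{ij}^kc_{ik}^j-\frac14\sum_{i,j,k}(c_{ij}^k)^2 .$$
Regard the $y_a$ as independent constants. Passing to $\sum y_a^2g_a$ replaces $e_i\in D_a$ by $e_i/y_a$ and leaves the divergence of vector fields unchanged. So this metric has scalar curvature
$$\mathcal R=\sum_a\frac{\beta_a}{y_a^2}-\sum_c\sum_{a,b\neq c}\gamma_{ab}^c\frac{y_c^2}{y_a^2y_b^2},$$
with $\beta_a$ independent of the $y$'s.

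The variation of scalar curvature in a direction $\dot g$ is $-\Delta\tr\dot g+\dv\dv\dot g-\langle r,\dot g\rangle$. For $\dot g=2\pi_a$ the first two terms vanish, by Lemma \ref{minimal}. Hence the trace of the Ricci tensor on $D_a$ is $-\frac12y_a\,\partial\mathcal R/\partial y_a$, which is (\ref{th}).
\end{proof}

From now on (\ref{th}) is evaluated at a fixed point of $\Sigma$. We may multiply $y_a$ by a nonzero constant and rescale $g_a$ accordingly.

Let $u$ be any positive solution of (\ref{lin}) near $s=0$. Choose a solution $v$ with $uv'-u'v=f$, and use $t=v/u$ as a coordinate. After rescaling, $y_a=u\ell_a$. Here $\ell_a=t-t_a$ with distinct real numbers $t_a$, except that $\ell_a=1$ if $y_a$ is proportional to $u$. A dot denotes $d/dt$, and we put
$$V=\prod_a\ell_a^{d_a},\qquad\sigma=\dot V/V .$$

\begin{lemma}\label{poles}
Each $\Theta_b$ is a rational function of $t$ whose finite poles lie among the $t_a$. At $t_a$ the following hold.

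{\rm (i)} For $b\neq a$, either $\Theta_b=O(\ell_a^{-2})$, or $\Theta_b$ has a pole of order four with positive leading coefficient.

{\rm (ii)} $\Theta_a=O(\ell_a^{-2})$, and $d_a\Theta_a\ell_a^{-2}+2\sum_{b\neq a}d_b\Theta_b\ell_b^{-2}=O(\ell_a^{-2})$.

If no $\ell_a$ is constant, then every $\Theta_b$ is bounded as $t\to\infty$.
\end{lemma}

\begin{proof}
The right side of (\ref{th}) is homogeneous of degree zero, so we may replace $y_a$ by $\ell_a$. Modulo $O(\ell_a^{-2})$, it gives
$$\frac{d_b\Theta_b}{\ell_b^2}\equiv\gamma_{aa}^b\frac{\ell_b^2}{\ell_a^4}\quad(b\neq a),\qquad \frac{d_a\Theta_a}{\ell_a^2}\equiv-2\sum_{b\neq a}\gamma_{aa}^b\frac{\ell_b^2}{\ell_a^4}.$$
All the assertions follow.
\end{proof}

\section{Analysis of the static equation}

We compare (\ref{rho}) with (\ref{th}). Identities between rational or algebraic functions that hold on an interval persist under analytic continuation. We may therefore study them at values of the variable that do not occur on $M$.

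\subsection{The case $\kappa=0$}

\begin{prop}\label{vac}
If $\kappa=0$, then at most one $y_a$ is non-constant.
\end{prop}

\begin{proof}
Take $u=1$, so that $t'=f$. Suppose that $V$ has at least two distinct roots. Put $F=f^2$. Then $f'=\dot F/2$ and $H=f\sigma$. For non-constant $\ell_b$, (\ref{rho}) becomes
\begin{equation}\label{vacrho}
\ell_b(\rho_b-\Lambda)=\dot F+F\sigma-F/\ell_b .
\end{equation}
Subtracting two of these equations shows that $F$ is rational. By (\ref{trace}), the function $Q=V\dot F$ satisfies $\dot Q=-2\Lambda V$. So $Q$ is a polynomial, and $Q\not\equiv0$ because $f'\neq0$.

Call $t_a$ {\it singular} if $Q(t_a)\neq0$. At such a root $\dot F=Q(t_a)/V+O(\ell_a)$. The derivative of a rational function has no residues, so $1/V$ has zero residue at $t_a$. In particular $d_a\geq2$. Up to a nonzero constant,
$$\frac1V=\ell_a^{-d_a}\prod_{t_b\neq t_a}\Big(1-\frac{\ell_a}{t_b-t_a}\Big)^{-d_b}.$$
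If all the $t_b-t_a$ have the same sign, every Taylor coefficient of the product is nonzero. Hence the smallest and the largest roots of $V$ are not singular.

Let $t_a$ be singular, with $\dot F\sim A\ell_a^{-d_a}$ and $A\ne0$. For $t_b\neq t_a$, (\ref{vacrho}) gives
$$\rho_b\sim\frac{A}{(1-d_a)(t_a-t_b)}\,\ell_a^{-d_a}.$$
There are roots on both sides of $t_a$, so this coefficient is negative for some $b$. By Lemma \ref{poles} (i), $d_a=2$.

Now choose two consecutive non-singular roots $t_a<t_b$. Between them $V$ has only double roots, so it does not change sign. From
$$0=Q(t_b)-Q(t_a)=-2\Lambda\int_{t_a}^{t_b}V\,dt$$
we get $\Lambda=0$. Then $Q\equiv Q(t_a)=0$, a contradiction.
\end{proof}

\subsection{The case $\kappa\neq0$ and $q\geq3$}

\begin{lemma}\label{three}
If $\kappa\neq0$, then $q\leq2$.
\end{lemma}

\begin{proof}
Replacing $(f,\kappa)$ by $(-f,-\kappa)$ if necessary, assume $f>0$. Put $w=1/u$, $\omega=\dot w/w$ and $F=f^2w^2$. Then $d/ds=w\sqrt F\,d/dt$ and $u'/f=-\dot w$. Equation (\ref{lin}) for $u$ becomes
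\begin{equation}\label{w}
\ddot w=\kappa F^{-3/2}.
\end{equation}
Eliminating $\Lambda$ from (\ref{rho}) by (\ref{trace}) gives
$$\rho_a=-\Big(\frac{f'}f\Big)'+(N-1)\frac\kappa f+\Big(\zeta_a-\frac{f'}f\Big)H-\Big(\zeta_a-\frac{f'}f\Big)^2 .$$
Suppose $\ell_a$ is non-constant. The quantities $\zeta_a$, $f'/f$ and $H$ equal $w\sqrt F$ times $\ell_a^{-1}-\omega$, $\dot F/(2F)-\omega$ and $\sigma-N\omega$ respectively. Also $\kappa/f=Fw\ddot w$. Substitution yields
\begin{equation}\label{quad}
\Theta_a=-F+G\ell_a+K\ell_a^2,
\end{equation}
where
$$G=\dot F+F(\sigma-N\omega),\qquad K=NF\frac{\ddot w}w-\frac12\ddot F-\frac12\dot F(\sigma-N\omega).$$

Suppose $q\geq3$, and choose $u$ so that no $\ell_a$ is constant. Apply Lagrange interpolation to three of the equations (\ref{quad}). Since the $\ell_a-\ell_b$ are nonzero constants, this expresses $K$, $G$ and $F$ as combinations of the $\Theta_a$ with polynomial coefficients of degree at most $0$, $1$ and $2$ respectively. By Lemma \ref{poles}, the three functions are rational, their finite poles lie among the $t_a$ and have order at most four, and $F=O(t^2)$ at infinity. It follows that $\omega$ and $\ddot w/w$ are rational. By (\ref{w}), so is $w/\sqrt F$.

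\smallskip
{\it Step 1: $F$ has no finite pole.} Suppose $F\sim F_0\ell_a^{-p}$ with $p\geq1$ and $F_0\neq0$, and write $d=d_a$. By (\ref{quad}) and Lemma \ref{poles} (ii), $p\leq3$. Near $t_a$, $w$ is $\ell_a^e$ times a nonvanishing holomorphic function, with $e+p/2\in\mathbb Z$. By (\ref{w}), $e\in\{0,\,1,\,2+3p/2\}$. We have
$$G=F_0\ell_a^{-p-1}(G_0+O(\ell_a)),\qquad K=F_0\ell_a^{-p-2}(K_0+O(\ell_a)),$$
where
$$G_0=d-p-Ne,\qquad K_0=Ne\Big(e-1-\frac p2\Big)+\frac p2(d-p-1).$$

If $p$ is odd, then $e=2+3p/2$ and $K_0>0$. For $b\neq a$, $\Theta_b$ then has a pole of order $3$ or $5$, contrary to Lemma \ref{poles} (i).

If $p=2$, Lemma \ref{poles} (ii) gives $d(-1+G_0+K_0)+2(N-d)K_0=0$, that is,
$$2(d-3)+de(e-3)+2(N-d)e(e-2)=0 .$$
The left side is negative for $e=1$ and positive for $e=5$. So $e=0$, $d=3$, $K_0=0$ and $G_0=1$. Then every $\Theta_b$ is $O(\ell_a^{-3})$, hence $O(\ell_a^{-2})$ by Lemma \ref{poles}. Interpolation gives $G=O(\ell_a^{-2})$, contrary to $G_0=1$.

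\smallskip
{\it Step 2: $f$ solves {\rm(\ref{lin})}.} By Step 1, $F$ is a polynomial of degree at most two. Its discriminant $\mathcal D=\dot F^2-2F\ddot F$ satisfies $\frac{d^2}{dt^2}\sqrt F=-\frac14\mathcal DF^{-3/2}$. If $\mathcal D\neq0$, then (\ref{w}) shows that $w$ is a constant multiple of $\sqrt F$ plus an affine function. Since $w/\sqrt F$ is rational and $\sqrt F$ is not, the affine function is zero. Then $f=\sqrt F/w$ is constant, which is false. Hence $\mathcal D=0$, $\sqrt F$ is affine in $t$, and $f=u\sqrt F$ is a linear combination of $u$ and $v$.

\smallskip
{\it Step 3.} We start again with the choice $u=f$. Now $F=1$ and $\ddot w=\kappa$, and (\ref{trace}) reads
$$w\dot w\,\sigma=n\dot w^2-(n+1)\kappa w+\Lambda .$$
The leading terms give $t\sigma\to N$ as $t\to\infty$, so again no $\ell_a$ is constant. Every $t_a$ is a root of the cubic $w\dot w$. Hence $q=3$ and, after relabeling, $w=\frac\kappa2\ell_1\ell_3$ and $2\ell_2=\ell_1+\ell_3$. Then
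$$G=\sigma-\frac N{\ell_1}-\frac N{\ell_3},\qquad K=\frac{2N}{\ell_1\ell_3}.$$
So the $\Theta_b$ have only simple poles, and all $\gamma_{aa}^b$ vanish. With $z=\ell_3/\ell_2$, equations (\ref{quad}) and (\ref{th}) give respectively
\begin{align*}
\Theta_1&={\rm const}-d_2z+2(d_3+N)z^{-1},\\
d_1\Theta_1&=\beta_1+2\gamma_{23}^1(2-z)^4z^{-2}-2\gamma_{12}^3z^2-2\gamma_{13}^2z^{-2}.
\end{align*}
The coefficient of $z^{-1}$ is positive in the first line, and it is $-64\gamma_{23}^1\leq0$ in the second. This is a contradiction.
\end{proof}

\subsection{The case $\kappa\neq0$ and $q=2$}

\begin{prop}\label{nonvac}
If $\kappa\neq0$, then $q=1$.
\end{prop}

\begin{proof}
By Lemma \ref{three} it remains to exclude $q=2$. As in \cite[Section 4]{Li}, we first differentiate the Ricci equation. From (\ref{sys}), (\ref{rho}) and $\mu+\Lambda=-\sum d_bP_b$ we get
\begin{align}
\rho_a'+2\zeta_a\rho_a&=H(P_a+\zeta_a^2)-\zeta_a\sum_bd_b(P_b+\zeta_b^2)\nonumber\\
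&=\sum_bd_b(\zeta_a-\zeta_b)\Big(\zeta_a\zeta_b+\frac\kappa f\Big).\label{drho}
\end{align}

Let $q=2$. Put $z=y_1/y_2$, $W=y_1y_2$ and $\delta=\zeta_1-\zeta_2$. Then $W\delta=cf$ for a constant $c\neq0$. We use $z$ as the variable and write $\partial=z\,d/dz=\delta^{-1}d/ds$. Set
$$\xi=\frac{\partial f}f,\qquad\nu=\frac{\partial W}W,\qquad\eta=\frac{\kappa W}f,\qquad Z=W\delta^2=\frac{c^2f^2}W .$$
Then $\zeta_1=\frac\delta2(\nu+1)$, $\zeta_2=\frac\delta2(\nu-1)$ and $Z\eta^2=c^2\kappa^2W$.

With $\gamma_1=\gamma_{22}^1$ and $\gamma_2=\gamma_{11}^2$, formula (\ref{th}) reads
\begin{equation}\label{two}
d_1\Theta_1=\beta_1+\gamma_1z^4-2\gamma_2z^{-2},\qquad d_2\Theta_2=\beta_2+\gamma_2z^{-4}-2\gamma_1z^2 .
\end{equation}
So $U:=W(\rho_1-\rho_2)=z^{-1}\Theta_1-z\Theta_2$ is a Laurent polynomial in $z$. Differentiating the first equation of (\ref{two}) and using (\ref{drho}) gives
$$T:=y_1'y_2'+\eta=\frac4{d_1d_2}(\gamma_1z^3+\gamma_2z^{-3}).$$
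We have the following relations:
\begin{align}
\partial T&=\xi(2T-3\eta),\label{A}\\
Z\,\partial\nu&=2T-4\eta,\label{E}\\
Z(\nu^2-1)&=4(T-\eta),\label{B}\\
U&=Z\Big\{2\xi+\frac{d_1-1}2(\nu+1)+\frac{d_2-1}2(\nu-1)\Big\},\label{C}\\
z^{-1}\Theta_1&=Z(\nu+1)\Big\{\xi+\frac{d_1-1}4(\nu+1)+\frac{d_2}4(\nu-1)\Big\}-2\eta+\Lambda W.\label{D}
\end{align}
The first two come from differentiating $y_1'y_2'+\eta$ and $\nu=W'/(cf)$ by means of (\ref{lin}). The third is the definition of $T$, and the last two are (\ref{rho}).

If $T=0$, then (\ref{A}) gives $\xi\eta=0$, which is false. So, exchanging the indices if necessary, we may assume $\gamma_1>0$. Then
\begin{equation}\label{lim}
\lim_{z\to\infty}\frac UT=\frac{2d_1+d_2}4 .
\end{equation}

{\it Step 1: all these functions are algebraic in $z$.} They are analytic, so together with $\mathbb C(z)$ they generate a field $L$. Suppose $\eta$ is transcendental over $\mathbb C(z)$. The valuation of $\mathbb C(z)(\eta)$ at the prime $2T-3\eta$ extends to a valuation $\ord$ of $L$, trivial on $\mathbb C(z)$. The elements $\eta$, $T-\eta$ and $U$ have order zero, and $\ord\xi<0$ by (\ref{A}).

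If $\ord\nu\geq0$, then $\ord Z\leq0$ by (\ref{B}), and (\ref{C}) gives $\ord U<0$. If $\ord\nu<0$, then $\ord W=\ord Z=-2\ord\nu$. In this case (\ref{D}) gives $\ord(Z\nu\xi)\geq0$, and (\ref{C}) gives $\ord U>0$. Both conclusions are false, so $\eta$ is algebraic.

Then $\xi$ is algebraic by (\ref{A}), and so is $\nu=\xi+\partial\eta/\eta$. By (\ref{C}) so is $Z$, and hence so are $W$ and $f$.

\smallskip
{\it Step 2: expansion at infinity.} Continue the functions simultaneously to Puiseux series at $z=\infty$. Let $i$ and $j$ be the leading exponents of $W$ and $f$. Then $\nu\to i$, $\xi\to j$ and $\partial\nu\to0$. The leading exponents of $\eta$, $Z$ and $T$ are $i-j$, $2j-i$ and $3$. By (\ref{C}) and (\ref{lim}), $2j-i\geq3$.

Suppose $i-j\geq3$. Then $j\geq6$ and $i\geq9$. Now (\ref{A}) gives $\eta=O(z^3)$, and (\ref{B}) gives $Z=O(z^3)$. So $j=6$ and $i=9$. The same two equations give $\eta/T\to\frac12$ and $Z/T\to\frac1{40}$. By (\ref{C}),
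$$\frac UT\to\frac{5d_1+4d_2+3}{40}<\frac{2d_1+d_2}4,$$
contrary to (\ref{lim}).

Suppose $i-j<3$. Then (\ref{A}) gives $j=\frac32$, so $i\leq0$. By (\ref{E}), $|Z/T|\to\infty$, so (\ref{B}) forces $i=-1$. Thus $Z$ has exponent $4$ and $\eta$ has exponent $-\frac52$. From (\ref{A}) and (\ref{B}) we get $\xi=\frac32+O(z^{-11/2})$ and $Z(\nu+1)/T\to-2$. So (\ref{C}) becomes
$$U=(4-d_2)Z-(N-2+o(1))\,T .$$
Hence $U/T$ is unbounded or tends to $2-N\leq0$. This again contradicts (\ref{lim}).
\end{proof}

\section{Classification of spaces with radially harmonic curvature}

We first describe Einstein nets. Suppose $T\Sigma=D_1\oplus D_2$ is an orthogonal splitting into integrable distributions. There are local coordinates $(x^i,u^\alpha)$ in which $D_1$ is spanned by the $\partial_i$ and $D_2$ by the $\partial_\alpha$. Regard $g_1$ and $g_2$ as matrix functions of $(x,u)$, and put
$$A_\alpha=\tfrac12g_1^{-1}\partial_\alpha g_1,\qquad B_i=\tfrac12g_2^{-1}\partial_ig_2 .$$
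The leaves are minimal if and only if $\tr A_\alpha=\tr B_i=0$. The splitting is a local product if and only if $A=B=0$. Let
$$\tau(g_1)=\Delta^{g_2}g_1-g_2^{\alpha\beta}(\partial_\alpha g_1)g_1^{-1}(\partial_\beta g_1).$$
This is the tension field of $u\mapsto g_1(x,u)$, viewed as a map from a leaf of $D_2$ to the space $\mathcal P$ of positive definite matrices $G$. Here $\mathcal P$ carries the metric $\frac14\tr(G^{-1}dG)^2$, which has nonpositive curvature. Define $\tau(g_2)$ symmetrically.

\begin{lemma}\label{net}
If the leaves are minimal, the Ricci tensor of $\lambda g_1+g_2$ is
\begin{align*}
r_{ij}&=r^{g_1}_{ij}-\tr(B_iB_j)-\tfrac\lambda2\,\tau(g_1)_{ij},\\
r_{\alpha\beta}&=r^{g_2}_{\alpha\beta}-\tr(A_\alpha A_\beta)-\tfrac1{2\lambda}\,\tau(g_2)_{\alpha\beta},\\
r_{i\alpha}&=(\dv^{g_1}A_\alpha)_i+(\dv^{g_2}B_i)_\alpha-2(A_\beta)_i^j(B_j)_\alpha^\beta ,
\end{align*}
where $r^{g_a}$ and $\dv^{g_a}$ refer to the leaves. So $\Sigma$ is an Einstein net with constants $(k_1,k_2)$ if and only if $\tau(g_1)=0$, $\tau(g_2)=0$, $r_{i\alpha}=0$, and
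$$r^{g_1}_{ij}=k_1(g_1)_{ij}+\tr(B_iB_j),\qquad r^{g_2}_{\alpha\beta}=k_2(g_2)_{\alpha\beta}+\tr(A_\alpha A_\beta).$$
In particular, it suffices to check the definition for two values of $\lambda$.
\end{lemma}

\begin{proof}
By minimality we can choose the coordinates so that $\det g_1=\det g_2=1$. Then $r_{IJ}=\partial_K\Gamma_{IJ}^K-\Gamma_{IL}^K\Gamma_{JK}^L$. The Christoffel symbols are those of the leaves, together with
$$\Gamma_{i\alpha}^j=(A_\alpha)_i^j,\qquad\Gamma_{i\alpha}^\beta=(B_i)_\alpha^\beta,$$
$$\Gamma_{ij}^\alpha=-\tfrac\lambda2g_2^{\alpha\beta}\partial_\beta(g_1)_{ij},\qquad\Gamma_{\alpha\beta}^i=-\tfrac1{2\lambda}g_1^{ij}\partial_j(g_2)_{\alpha\beta}.$$
Substitution gives the formulas.
\end{proof}

When $g_1$ and $g_2$ depend only on $u$, this is a harmonic-Einstein system of the kind studied by Lott \cite{Lo}.

\begin{proof}[Proof of Theorem \ref{local}]
If $q=1$, the level sets are Einstein by (\ref{rho}), and $S$ is a function of $s$ times the identity. The Codazzi equation gives $\Rm(X,Y)E=0$ for $X,Y\perp E$. So $C=0$ by (\ref{ricid}) and (\ref{rad}). This is case (i).

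Otherwise Propositions \ref{vac} and \ref{nonvac} give $\kappa=0$ and $q=2$. We may take $y_2=1$ and $y_1=h$, with $h$ non-constant and $h(0)=1$. By (\ref{lin}), $f=ch'$. By (\ref{rho}), $\rho_2=\Lambda$, so at each point of $\Sigma$ formula (\ref{th}) gives
$$d_2\Lambda=\beta_2+\gamma_{11}^2h^{-4}-2\gamma_{22}^1h^2 .$$
Hence $\gamma_{11}^2=\gamma_{22}^1=0$, and both distributions are integrable. Their leaves are minimal by Lemma \ref{minimal}. By (\ref{th}), $h^2\rho_1$ is a constant $k$, and this is (\ref{ode}). Thus $h(s)^2g_1+g_2$ has Ricci tensor $kg_1+\Lambda g_2$ for all $s$. By Lemma \ref{net}, $\Sigma$ is an Einstein net.

\smallskip
Conversely, let $g=ds^2+h^2g_1+g_2$ and $f=h'$ be given as in (ii), and let $E=\partial_s$. Then $S=(h'/h)\pi_1$, which is divergence free on each slice by minimality. By the Gauss and Codazzi equations and (\ref{ode}), the tensor $P=r-\Lambda g$ has the eigenvalues
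$$-mh''/h,\qquad h''/h,\qquad0$$
on $E$, $D_1$ and $D_2$ respectively. In particular $R=(n-1)\Lambda$ once we add the contribution $n\Lambda$ and note that $r(E,E)=-mh''/h$; to be explicit,
$$r(E,E)=-\frac{mh''}h,\qquad r|_{D_1}=\Lambda+\frac{h''}h,\qquad r|_{D_2}=\Lambda,$$
so the first of the three numbers above is the eigenvalue of $r$ on $E$, and $\mu=P(E,E)=-mh''/h-\Lambda$. The derivative of (\ref{ode}) is $h'''=\mu h'$. Together with $f'S=fP$ on $E^\perp$, this is (\ref{main}) with $\kappa=0$.

We also have $S'+S^2=P$ on $E^\perp$, so (\ref{ricid}) gives $f\,C(E,\cdot,\cdot)=0$. Since $f$ is a non-constant analytic function of $s$, (\ref{rad}) follows. Finally, $\nabla_{\partial_i}E=(h'/h)\partial_i$ and $\nabla_{\partial_\alpha}E=0$. Hence $\Rm(\partial_i,\partial_j)E=\Rm(\partial_\alpha,\partial_\beta)E=0$, and
\begin{equation}\label{mixed}
\Rm(\partial_i,\partial_\alpha)E=-\frac{h'}h\,(A_\alpha\partial_i+B_i\partial_\alpha).
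\end{equation}
By (\ref{ricid}), $C$ vanishes at a point of $M_0$ if and only if $A$ and $B$ vanish there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The bound on the number of eigenvalues holds on $M_0$, hence everywhere by continuity. If $\kappa\neq0$, only case (i) occurs. If $n=3$, then $A_\alpha$ and $B_i$ are trace free $1\times1$ matrices, so they vanish.

For the last assertion, $\Delta\varphi=-\Lambda\varphi$ gives $R>0$. The function $f=1+\varphi$ solves (\ref{main}) with $\kappa=\frac R{n(n-1)}\neq0$, so $C=0$. By \cite{YCH}, a closed manifold with harmonic curvature and a non-constant solution of the critical point equation is a round sphere.
\end{proof}

For Theorem \ref{complete} we need two more lemmas.

\begin{lemma}\label{liouville}
A complete Einstein net with $k_1\geq0$ and $k_2\geq0$ is trivial.
\end{lemma}

\begin{proof}
A leaf of $D_2$ is complete. The tensor $a_{\alpha\beta}=\tr(A_\alpha A_\beta)$ is globally defined on it, and locally it is the pull-back of the metric of $\mathcal P$ by a harmonic map. The Ricci tensor of the leaf is $k_2g_2+a\geq0$. For $e=\tr a$, the Bochner formula for harmonic maps \cite{ES} gives
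$$\tfrac12\Delta e\ \geq\ \langle k_2g_2+a,\,a\rangle\ \geq\ e^2/d_2 .$$
For $\phi=(1+e)^{-1/2}$ this implies
$$\frac{e^2}{d_2(1+e)^2}\leq3|\nabla\phi|^2-\phi\Delta\phi .$$
By the Omori--Yau maximum principle \cite{Ya}, there is a sequence along which $\phi\to\inf\phi$, $|\nabla\phi|\to0$ and $\liminf\Delta\phi\geq0$. Hence $\sup e=0$, and $A=0$. In the same way $B=0$.
\end{proof}

\begin{lemma}\label{analytic}
Let $(M,g,f)$ be as in Theorem \ref{complete}, and let $\gamma$ be a geodesic with $\gamma(0)\in M_0$ and $\gamma'(0)=E$. Then $f\circ\gamma$ and the matrix of $\Rm(\cdot,\gamma')\gamma'$ in a parallel frame are real analytic on $\mathbb R$.
\end{lemma}

\begin{proof}
Consider the largest open interval around $0$ on which both are analytic and $\nabla f$ is proportional to $\gamma'$. Suppose it has a finite endpoint $s_0$. If $f(\gamma(s_0))\neq0$, all three properties extend past $s_0$ by Lemma \ref{basic}.

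If $f(\gamma(s_0))=0$, then $\nabla f\neq0$ there. So near $s_0$ the geodesic is an integral curve of $\pm E$. Along it we have
$$S'=P-S^2,\qquad P'=(\mu-P)S,\qquad f''=\mu f,$$
with $\mu=-\Lambda-\tr(P|_{E^\perp})$. This is a polynomial system of ordinary differential equations, so its solutions are analytic. Since $\Rm(\cdot,E)E=-P$ on $E^\perp$, the three properties again extend past $s_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Suppose $C\not\equiv0$, and choose $x_0\in M_0$ with $C(x_0)\neq0$. Let $\Sigma$ be the component of $M_0\cap f^{-1}(f(x_0))$ through $x_0$. The function $|\nabla f|$ is a positive constant on $\Sigma$. So $\Sigma$ is closed in $M$, and hence complete. The germs of $f(s)$ and of the $y_a(s)$, normalized by $y_a(0)=1$, are locally constant along $\Sigma$. Therefore Theorem \ref{local} (ii) makes all of $\Sigma$ an Einstein net with constants $(k,\Lambda)$, and $(A,B)\neq0$ at $x_0$.

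Define $\Phi:\mathbb R\times\Sigma\to M$ by $\Phi(s,x)=\exp_x(sE)$. By Lemma \ref{analytic}, the function $f\circ\Phi$ and the Jacobi fields along the normal geodesics are analytic in $s$. So $h$ extends to an analytic solution of (\ref{ode}) on $\mathbb R$, and on all of $\mathbb R\times\Sigma$ we have
$$\Phi^*g=ds^2+h^2g_1+g_2,\qquad f\circ\Phi=ch' .$$

Suppose $h$ has a zero, and let $s_0$ be one nearest to $0$. For $s$ between $0$ and $s_0$, $\Phi$ is a local isometry. At $(s,x_0)$, (\ref{mixed}) gives
$$|\Rm(h^{-1}\partial_i,\partial_\alpha)\partial_s|^2=\Big(\frac{h'}h\Big)^2\big(|A_\alpha\partial_i|_{g_1}^2+h^{-2}|B_i\partial_\alpha|_{g_2}^2\big).$$
The left side is bounded, since the geodesic segment is compact. But $h'/h$ is unbounded as $s\to s_0$, so the right side is unbounded for some $i$ and $\alpha$. Hence $h>0$ on $\mathbb R$. Then $\Phi^*g$ is a complete metric, and $\Phi$ is a Riemannian covering.

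It remains to exclude $\Lambda\geq0$. In that case, $k<0$ would give $h''<0$ on $\mathbb R$ by (\ref{ode}), which is impossible for a positive function. So $k\geq0$, and the net is trivial by Lemma \ref{liouville}, a contradiction. Finally, on a closed manifold $\Delta f=-\Lambda f$ gives $R>0$.
\end{proof}

\section{Examples without harmonic curvature}

\begin{proof}[Proof of Theorem \ref{sharp} (i) and (ii)]
For (i), let $m=n-2\geq2$ and
$$g_1=e^{2u}dx_1^2+e^{-2u}dx_2^2+dx_3^2+\dots+dx_m^2,\qquad g_2=du^2 .$$
By Lemma \ref{net}, this is a nontrivial Einstein net on ${\rm Sol}^3\times\mathbb R^{m-2}$ with constants $(0,-2)$. It is left invariant, so it descends to compact quotients by lattices. The function
$$h(s)=\Big(\cosh\sqrt{\tfrac{m+1}2}\,s\Big)^{2/(m+1)}$$
solves (\ref{ode}), and $h'$ is a proper function on $\mathbb R$. Now apply Theorem \ref{local}. For $n=4$, the associated space-time is the Sol black hole of Cadeau and Woolgar \cite{CW}.

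For (ii), let $m=n-3\geq2$. On a domain of the half plane $v>0$ put
$$g_1=\frac{(dx_1+u\,dx_2)^2+v^2dx_2^2}v+dx_3^2+\dots+dx_m^2,\qquad g_2=e^{2\psi(v)}(du^2+dv^2).$$
The map $(u,v)\mapsto g_1$ is conformal onto an open part of a totally geodesic hyperbolic plane in $\mathcal P$, with pull-back metric $(du^2+dv^2)/(2v^2)$. So it is harmonic. By Lemma \ref{net}, we get a nontrivial Einstein net with constants $(0,\Lambda)$ whenever
$$-\psi_{vv}=\Lambda e^{2\psi}+\frac1{2v^2}.$$
For every $\Lambda$ this equation has local solutions, and (\ref{ode}) has local positive solutions with $h''\ne0$.
\end{proof}

The examples in (iii) bifurcate from the Schwarzschild--de Sitter metrics over a product of two spheres. The oscillation that produces them is the one behind B\"ohm's Einstein metrics \cite{Bo} and the black hole instabilities of \cite{GHP}.

\begin{proof}[Proof of Theorem \ref{sharp} (iii)]
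We take $\Lambda=1$. The product of an example with a round sphere of Einstein constant $1$ is again an example. So it suffices to treat $N=n-1\in\{4,5\}$.

Let $d_1=2$ and $d_2=N-2$, and let $g_a$ be the round metric on $S^{d_a}$ with $r^{g_a}=g_a$. Consider $g=ds^2+y_1(s)^2g_1+y_2(s)^2g_2$ and $f=f(s)$. Here $\nabla f$ is always a Ricci eigenvector. Put $V=y_1^{d_1}y_2^{d_2}$, $\zeta_a=y_a'/y_a$, $H=V'/V$ and $\psi=\log(y_1/y_2)$. The vacuum static equation with $\Lambda=1$ is equivalent to
\begin{equation}\label{dw}
(fV\zeta_a)'=fV(y_a^{-2}-1),\qquad(Vf')'=-fV,
\end{equation}
together with the vanishing of
$$\mathcal C=\sum_ad_ay_a^{-2}-N-\frac{N-1}NH^2+\frac{d_1d_2}N(\psi')^2-2H\frac{f'}f .$$
Differentiation shows that $(fV)^2\mathcal C$ is constant along solutions of (\ref{dw}).

\smallskip
{\it Step 1: solutions starting at a zero of $f$.} Prescribe $y_a(0)>0$, $f(0)=0$ and $f'(0)=1$, and write (\ref{dw}) as
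$$\zeta_a=\frac1{fV}\int_0^sfV(y_a^{-2}-1),\qquad f'=\frac1V\Big(V(0)-\int_0^sfV\Big).$$
One more integration gives a fixed point problem for $(y_1,y_2,f/s)$. It is a contraction on even holomorphic functions close to the initial values on a small disc. So there is a solution with $y_a$ even and $f$ odd, depending analytically on $y_a(0)$. It has $\mathcal C=0$, since $(fV)^2\mathcal C$ vanishes at $s=0$.

Suppose a solution has this form at two consecutive zeros of $f$. Then it extends by reflections to a periodic solution, and defines a vacuum static space on $S^1\times S^{d_1}\times S^{d_2}$.

\smallskip
{\it Step 2: matching.} For small $\epsilon>0$, the strictly concave function
$$F(h)=\frac1{N-1}-\frac{h^2}{N+1}-\epsilon h^{1-N},\qquad h>0,$$
has two simple zeros $h_-<h_+$. It has its maximum at $h_*$, where $2h_*^{N+1}=(N^2-1)\epsilon$. As $\epsilon\to0$, we have $h_*\to0$, while $h_+$ has a positive limit. The Schwarzschild--de Sitter solution is given by $y_1=y_2=h$, $(h')^2=F(h)$, and $f$ proportional to $h'$. On it $f$ vanishes at $h_\pm$ and has a single, nondegenerate critical point between them, at $h_*$.

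Let $\psi_\pm$ be small and let $\tilde\epsilon$ be near $\epsilon$. Run the solution of Step 1 with initial data $(V,\psi)=(h_-(\epsilon)^N,\psi_-)$ up to the first critical point of $f$. Do the same, with $s$ reversed, for the data $(h_+(\tilde\epsilon)^N,\psi_+)$. The end values depend smoothly on the parameters.

Since $dh_*/d\epsilon\neq0$, the implicit function theorem gives $\tilde\epsilon=\tilde\epsilon(\epsilon,\psi_-,\psi_+)$ for which the two end values of $V$ agree. This holds uniformly for $\epsilon$ in a compact interval. Let $\Psi_\epsilon(\psi_-,\psi_+)\in\mathbb R^2$ be the difference of the two end values of $(\psi,\psi')$. Then $\Psi_\epsilon(0)=0$.

At a zero of $\Psi_\epsilon$ the end values of $H$ also agree, because $\mathcal C=0$, $f'=0$ and $H>0$ there. After multiplying $f$ by a constant on one piece, the two pieces join to a single solution, and Step 1 gives a closed vacuum static space.

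\smallskip
{\it Step 3: nontrivial zeros.} By (\ref{dw}), $(fV\psi')'=fV(y_1^{-2}-y_2^{-2})$. In the variable $h$, the linearization at $\psi=0$ is
\begin{equation}\label{sl}
(Fh^N\phi_h)_h+2h^{N-2}\phi=0 .
\end{equation}
Let $\phi_\pm$ be the solution that is regular at $h_\pm$ with value $1$. Define continuous angles $\theta_\pm$ by requiring $(\phi_\pm,Fh^N(\phi_\pm)_h)$ to be a positive multiple of $(\sin\theta_\pm,\cos\theta_\pm)$, with $\theta_\pm(h_\pm)=\pi/2$. Both angles increase with $h$. Up to a nonzero factor of fixed sign,
$$\det D\Psi_\epsilon(0)=\sin\big(\theta_-(h_*)-\theta_+(h_*)\big).$$

We have $F<\frac1{N-1}$. If $F$ is replaced by $\frac1{N-1}$ in (\ref{sl}), one solution is
$$h^{-(N-1)/2}\cos\Big(\tfrac12\sqrt{(N-1)(9-N)}\,\log h\Big).$$
By Sturm's comparison theorem, the number of zeros of $\phi_+$ in $(h_*,h_+)$ tends to infinity as $\epsilon\to0$. So the continuous function $\theta_-(h_*)-\theta_+(h_*)$ of $\epsilon$ tends to infinity. Hence there are $\epsilon_1<\epsilon_2$ at which the determinant has opposite signs.

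On a sufficiently small disc around $0$, the maps $\Psi_{\epsilon_1}$ and $\Psi_{\epsilon_2}$ then have different degrees. Therefore $\Psi_\epsilon$ has a zero on the boundary circle for some $\epsilon\in[\epsilon_1,\epsilon_2]$.

For the corresponding closed space $\psi\not\equiv0$. A nonzero constant does not solve the equation for $\psi$, so the analytic function $\psi'=\zeta_1-\zeta_2$ is not identically zero. If the disc is small, both $\zeta_a$ are positive at the matching point. So at some nearby point of $M_0$ they are distinct and nonzero. By Proposition \ref{vac}, (\ref{rad}) fails, and in particular $C\not\equiv0$.
\end{proof}

\end{document}
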